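\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bn}{\bar{\nabla}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniqueness via Minkowski's first inequality]
{Uniqueness in non-homogeneous curvature problems via Minkowski's first inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivaki's theorem that even, convex solutions to a class of isotropic mixed Christoffel-Minkowski type equations are constant. In place of the Alexandrov-Fenchel inequality and the integral identities for Newton tensors, it uses Minkowski's first inequality for two congruent bodies and the product rule. The same inequality yields Ivaki's uniqueness theorem for Minkowski type equations without the Heintze-Karcher inequality.
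\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is the Euclidean derivative in $\bbR^{n+1}$, $n\geq1$, and $\bar g$, $\bn$, $\dv$ and $\mu$ are the metric, connection, divergence and Lebesgue measure of the unit sphere $\Sn$. For $u\in C^2(\Sn)$ put $\tau[u]=\bn^2u+\bar gu$, and let $\sigma_k=\sigma_k[u]$ be the $k$th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. We call $u$ convex if $\tau[u]\geq0$, and even if it is invariant under $x\mapsto-x$. The symbol $Du$ refers to the $1$-homogeneous extension of $u$.

Non-negative combinations $\sum_k\alpha_k\sigma_k$ occur as densities of kinematic measures, and the question whether they determine a convex body goes back to Firey \cite{Fir74} and Schneider \cite{Sch76}. For $C^2_+$ bodies and log-concave coefficients without internal zeros, it was recently answered by Cabezas-Moreno \cite{CM26} through a generalized Alexandrov-Fenchel inequality. In the even isotropic case, Ivaki \cite{Iva23} had obtained uniqueness for arbitrary coefficients and for right-hand sides that depend on the solution, building on his work with Milman \cite{IM23} on a single $\sigma_k$. Our main purpose is to give a simpler proof of this result.

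\begin{thm}[{\cite[Thm.~1.1]{Iva23}}]\label{thm:mixed}
Let $\alpha_0,\ldots,\alpha_n\geq0$ be not all zero, and let $\ell$ be the least index with $\alpha_\ell>0$. Let $\varphi$ be a positive $C^1$ function on $(0,\infty)^2$ with
\[
\ell-1+x\,\partial_1(\log\varphi)(x,y)>0,\qquad \partial_2\varphi\geq0.
\]
Then every positive, even, convex $u\in C^2(\Sn)$ satisfying
\[
\sum_k\alpha_ku\sigma_k=\varphi(u,|Du|)
\]
is constant.
\end{thm}

The assumption in \cite{Iva23} that two of the $\alpha_k$ are positive will not be needed. The proof given there starts from the Alexandrov-Fenchel inequality for $k$-convex functions \cite{GMTZ10}. As in \cite{IM23}, this is turned into a weighted Poincar\'e inequality and then into an estimate involving $\sigma_1\sigma_k-(k+1)\sigma_{k+1}$. Finally $\sigma_{k+1}$ is eliminated by means of the divergence and trace identities for its Newton tensor.

Instead, we compare a convex body $K$ with $-K$. Their projections onto any subspace are congruent, so in each subspace Minkowski's first inequality takes a form without products or powers of volumes. In that form it can be averaged over subspaces, and the average of the determinants is a multiple of $\sigma_k$. The product rule in Cartesian coordinates does the rest. Thus the only inequality we quote is Minkowski's, an immediate consequence of the Brunn-Minkowski inequality for volume.

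Comparing $K$ with its rotations gives the other theorem of \cite{Iva23}. It was originally deduced from the Heintze-Karcher inequality, and for $n\geq2$ a second proof was found by Li and Wan \cite{LW23}.

\begin{thm}[{\cite[Thm.~1.2]{Iva23}}]\label{thm:gauss}
Let $\varphi$ be a positive $C^1$ function on $(0,\infty)^2$ with $\partial_1\varphi\geq0$, $\partial_2\varphi\geq0$ and $\partial_1\varphi+\partial_2\varphi>0$. A closed, smooth, convex hypersurface whose support function $h>0$ and Gauss curvature $\cK>0$ satisfy
\[
\varphi(h,|Dh|)\cK=1
\]
is a sphere centred at the origin. If $\varphi$ is independent of its first variable, the assumption $h>0$ can be dropped.
\end{thm}

The choice $\varphi(x,y)=cx^{p-1}e^{y^2/2}$, with $c>0$ and $p\geq1$, gives uniqueness in the isotropic $L_p$-Gaussian-Minkowski problem in the sense of \cite[Cor.~1.3]{Iva23}.

\begin{remark}
The variations $u\,\partial_au$ used below are those of Ivaki and Milman \cite{IM23}, and the inequality of Lemma~\ref{lem:even} is implicit in the computations of \cite{IM23,Iva23}. Our contribution is the more elementary route to it. The ingredients of Lemma~\ref{lem:congruent} are classical. Applying Minkowski's inequality in both orders is the usual proof of uniqueness in the Minkowski problem, and the averaging is that of Cauchy and Kubota. For $R=-I$, the lemma is a variant of the fact that central symmetrization does not decrease quermassintegrals; cf.\ \cite{BF34}.
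\end{remark}

\section{Background}

Let $u\in C^2(\Sn)$ be extended $1$-homogeneously. At $x\in\Sn$,
\begin{equation}\label{eq:ext}
Du=\bn u+ux,\qquad (D^2u)x=0,\qquad D^2u|_{x^\perp}=\tau[u].
\end{equation}
Hence $\sigma_k[u]=\sigma_k(D^2u)$. We use this formula to extend $\sigma_k[u]$ to $\bbR^{n+1}\setminus\{0\}$, where it is homogeneous of degree $-k$. By \eqref{eq:ext} and the chain rule, wherever $\varphi(u,|Du|)$ is defined we have
\begin{equation}\label{eq:chain}
\big\langle\bn\big(\varphi(u,|Du|)\big),\bn u\big\rangle
=\partial_1\varphi\,|\bn u|^2+\partial_2\varphi\,\frac{\tau[u](\bn u,\bn u)}{|Du|}.
\end{equation}

The functions $h\in C^\infty(\Sn)$ with $\tau[h]>0$ are the support functions of the smooth convex bodies with positive Gauss curvature, and $1/\cK=\det\tau[h]=\sigma_n[h]$. Let $K$ and $L$ be two such bodies \emph{of equal volume}. Minkowski's first inequality \cite[Thm.~7.2.1]{Sch14} then reads
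\begin{equation}\label{eq:mink}
\int h_L\det\tau[h_K]\,d\mu\geq\int h_K\det\tau[h_K]\,d\mu .
\end{equation}
The two sides are the derivatives at $t=0$ of the two sides of the Brunn-Minkowski inequality $V(K+tL)\geq(1+t)^{n+1}V(K)$, $t\geq0$.

\section{Uniqueness}

\begin{lemma}\label{lem:congruent}
Let $h\in C^\infty(\Sn)$ with $\tau[h]>0$, and let $\tilde h=h\circ R$ with $R\in O(n+1)$. If $k=n$, or if $R=-I$ and $1\leq k\leq n$, then
\[
\int(h-\tilde h)\big(\sigma_k[h]-\sigma_k[\tilde h]\big)\,d\mu\leq0.
\]
\end{lemma}

\begin{proof}
The bodies with support functions $h$ and $\tilde h$ are congruent. Applying \eqref{eq:mink} to them in both orders and adding gives the case $k=n$.

Let $R=-I$, and let $S$ be a $k$-dimensional great sphere in $\Sn$. Then $R$ preserves $S$, and $\tau[h|_S]=\tau[h]|_{TS}>0$ by \eqref{eq:ext}. The case just proved, applied on $S$, gives
\[
\int_S(h-\tilde h)\Big(\det\big(\tau[h]|_{T_xS}\big)-\det\big(\tau[\tilde h]|_{T_xS}\big)\Big)\,dx\leq0.
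\]
Now average over $S$. If $S$ and then $x\in S$ are chosen uniformly, then by $O(n+1)$-invariance $x$ is uniform in $\Sn$ and, given $x$, $T_xS$ is a uniform $k$-plane in $x^\perp$. The mean determinant of a symmetric bilinear form on $x^\perp$ over such planes is $\sigma_k/\binom nk$, because $\sigma_k$ is the sum of the principal $k\times k$ minors in every orthonormal basis. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:even}
If $u\in C^2(\Sn)$ is positive, even and convex, and $0\leq k\leq n$, then
\[
k\int u\sigma_k|\bn u|^2\,d\mu\leq\int\sigma_k\dv(u^2\bn u)\,d\mu.
\]
\end{lemma}

\begin{proof}
For $k=0$ both sides vanish, so let $k\geq1$. Both sides are continuous in $u\in C^2(\Sn)$, so we may assume that $u$ is smooth and $\tau[u]>0$. Indeed, if $\eta_\varepsilon\geq0$ is a smooth approximate identity on $SO(n+1)$, the functions $\varepsilon+\int\eta_\varepsilon(R)\,u\circ R\,dR$ are smooth, positive and even, have $\tau\geq\varepsilon\bar g$, and tend to $u$ in $C^2$.

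Below, the subscripts $a,i,j\in\{1,\ldots,n+1\}$ denote Cartesian derivatives, $\sigma_k^{ij}=\partial\sigma_k(D^2u)/\partial u_{ij}$, and $i,j$ are summed. Fix $a$. The function $z=uu_a$ is $1$-homogeneous and odd. For small $t$ we may therefore apply Lemma~\ref{lem:congruent} with $R=-I$, $h=u+tz$ and $\tilde h=u-tz$. Dividing by $4t^2$ and letting $t\to0$, we get
\begin{equation}\label{eq:odd}
\int z\,\sigma_k^{ij}z_{ij}\,d\mu\leq0.
\end{equation}
By the product rule $z_{ij}=uu_{aij}+u_au_{ij}+u_iu_{ja}+u_ju_{ia}$, and by homogeneity $\sigma_k^{ij}u_{ij}=k\sigma_k$. Hence
\[
\sigma_k^{ij}z_{ij}=u(\sigma_k)_a+k\sigma_ku_a+2u_i\sigma_k^{ij}u_{ja}.
\]
Multiply by $z=uu_a$ and sum over $a$. The last term contributes $2u\sum_au_i\sigma_k^{ij}u_{ja}u_a$. This is non-negative, since in an orthonormal eigenbasis of $D^2u$ both $(\sigma_k^{ij})$ and $D^2u$ are diagonal with non-negative entries. So \eqref{eq:odd} gives
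\begin{align*}
0&\geq\int\big(u^2\langle D\sigma_k,Du\rangle+ku\sigma_k|Du|^2\big)\,d\mu\\
&=\int\big(u^2\langle\bn\sigma_k,\bn u\rangle+ku\sigma_k|\bn u|^2\big)\,d\mu,
\end{align*}
where the radial parts cancel because $D\sigma_k=\bn\sigma_k-k\sigma_kx$ and $Du=\bn u+ux$. Integrating the first term by parts finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Write $\varphi$ for $\varphi(u,|Du|)$, which is a $C^1$ function on $\Sn$. We have $\sum_k\alpha_k\sigma_k=\varphi/u$ and, as each $\sigma_k\geq0$, also $\sum_kk\alpha_ku\sigma_k\geq\ell\varphi$. Summing Lemma~\ref{lem:even} with the weights $\alpha_k$, integrating by parts and using \eqref{eq:chain}, we obtain
\[
\ell\int\varphi|\bn u|^2\,d\mu
\leq-\int u^2\Big\langle\bn\frac{\varphi}{u},\bn u\Big\rangle\,d\mu
\leq\int(\varphi-u\,\partial_1\varphi)|\bn u|^2\,d\mu.
\]
Since $(\ell-1)\varphi+u\,\partial_1\varphi>0$, this forces $\bn u\equiv0$.
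\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For $a<b$, let $R_t$ be the rotations generated by the vector field $\xi_{ab}=x_a\partial_b-x_b\partial_a$. Note that $\sigma_n[h\circ R_t]=\sigma_n[h]\circ R_t$. Apply Lemma~\ref{lem:congruent} with $k=n$ and $R=R_t$, divide by $t^2$ and let $t\to0$. This gives $\int(\xi_{ab}h)(\xi_{ab}\sigma_n)\,d\mu\leq0$. By Lagrange's identity, the sum of these inequalities over $a<b$ is
\[
\int\langle\bn\sigma_n,\bn h\rangle\,d\mu\leq0.
\]
On the open set $\{\bn h\neq0\}$ we have $|Dh|>0$ and $\sigma_n=\varphi(h,|Dh|)$, so the integrand is positive there by \eqref{eq:chain}. Elsewhere it vanishes. Hence this set is empty and $h$ is constant. The sign of $h$ was used only to ensure that $\varphi(h,|Dh|)$ is defined, which proves the last assertion as well.
\end{proof}

\end{document}
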